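\documentclass{amsart}
\usepackage{amssymb,mathtools,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\renewcommand\P{\mathcal P}
\renewcommand\phi\varphi
\newcommand\N{\mathbb N}
\newcommand\cont{\mathfrak c}
\newcommand\Fm{\mathtt{Fm}}
\newcommand\Pow{\mathrm{Pow}}
\newcommand\EM{\mathrm{EM}}
\newcommand\Eq{\mathrm{Eq}}
\newcommand\M{\mathfrak M}
\newcommand\ibot{\mathord{\bot\!\!\!\bot}}
\newcommand\up{\mathord\uparrow}
\newcommand\dwn{\mathord\downarrow}
\newcommand\imp\Rightarrow
\newcommand\eps{\mathrel\varepsilon}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ext{ext}

\begin{document}

\title{The Propositional Laws of Team Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

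\begin{abstract}
The Logic of Team Properties, LTP, of Engstr\"om and Lorimer-Olsson restores
substitutionality to team semantics by letting variables denote arbitrary sets
of teams. Its completeness theorem, however, allows the elements of any Boolean
algebra to count as teams. We determine what happens when the teams are, as in
team semantics itself, all the subsets of a set. The answer depends on the
constant for the empty team. Without it, every infinite powerset algebra is
canonical, so the calculus of LTP is strongly complete for teams of valuations.
With it, validity over powersets is many-one equivalent to validity in full
second-order logic, and there is a formula that is valid for teams of
valuations exactly if the continuum hypothesis holds. The lower bound needs only
downward-closed properties and four connectives: falsum, the two disjunctions
and intuitionistic implication. Omitting any one of the four gives a compact
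and recursively axiomatisable logic.
\end{abstract}

\maketitle

\section{Introduction}

In the semantics of Hodges \cite{Hodges} a formula is evaluated on a set of
assignments, now called a \emph{team}. This is the basis of V\"a\"an\"anen's
Dependence Logic \cite{Vaananen} and of its propositional versions
\cite{YV16,YV17}, and the same idea underlies inquisitive logic \cite{CR}. The
passage to teams brings new propositional connectives. A team satisfies the
split disjunction $\phi\otimes\psi$ if it is the union of a team satisfying
$\phi$ and a team satisfying $\psi$. It satisfies the intuitionistic implication
$\phi\imp\psi$ if all its subteams that satisfy $\phi$ satisfy $\psi$ \cite{AV}.
The falsum $\ibot$ is satisfied by the empty team alone. This paper asks whether
the laws of these connectives can be axiomatised.

\subsection{Laws and substitutionality}

A law should remain valid whatever is substituted for its variables. The usual
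team logics have validities that are not laws in this sense, since their
variables denote properties of a special kind. Engstr\"om and Lorimer-Olsson
\cite{ELO} therefore let variables denote arbitrary properties of teams. For the
resulting \emph{Logic of Team Properties}, LTP, they give a sound and complete
labelled natural deduction system.

Their semantics makes a second change. The algebra $\P X$ of all teams over a
set $X$ is replaced by an arbitrary Boolean algebra, much as Henkin semantics
replaces the full powerset in second-order logic, and the completeness proof
produces countable algebras. It thus leaves open what the laws are for powersets,
and in particular for the \emph{valuation model} $\P2^\N$, whose elements are
the teams of propositional valuations. The question is not confined to
propositional team logics. For downward-closed properties, the formulas valid
over powersets are exactly those all of whose instances in first-order
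Dependence Logic are valid (Proposition~\ref{prop:instances}).

\subsection{Returning from algebras to teams}

We answer the question by three results.
\begin{enumerate}
\item For formulas without $\ibot$, the calculus of LTP is strongly complete for
every single infinite powerset algebra (Theorem~\ref{thm:canonical}). All the
other seven connectives of LTP are allowed.
\item With $\ibot$, validity over powersets is many-one equivalent to validity
in full second-order logic. Validity over $\P\N$ is $\Pi^2_1$-complete and
validity in the valuation model is $\Pi^3_1$-complete
(Theorem~\ref{thm:hard}).
\item For downward-closed properties, a subset of
$\{\ibot,\land,\lor,\otimes,\imp\}$ has recursively axiomatisable laws if and
only if it omits one of $\ibot,\lor,\otimes,\imp$. Otherwise its laws are as
complex as second-order logic (Theorem~\ref{thm:down}). Here $\lor$ is the
Boolean, or inquisitive, disjunction.
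\end{enumerate}
The first result rests on a theorem about Boolean algebras: every expansion of a
Boolean algebra to a countable language is elementarily equivalent to an
expansion of a quotient of $\P\N$. Of the connectives of LTP, only $\ibot$ can
detect the passage to a quotient. For the second result we code first-order
structures by downward-closed properties, and then use the completeness of
$\P X$ to obtain full comprehension.

\subsection{Related work}

LTP has the same theorems as the hyperboolean modal logic of Goranko and
Vakarelov \cite{GV}. Knudstorp \cite{Knudstorp} proved that every associative
normal modal logic valid on $(\P\N,\cup)$ is undecidable. This applies to the
logic of $\otimes$ and the Boolean connectives over all Boolean algebras, over
all powersets, and over $\P\N$. Our first result shows that these three logics
coincide.

Without $\otimes$, the laws of downward-closed properties form two well-known
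intermediate logics. Finite teams give Medvedev's logic, which is the schematic
fragment of inquisitive logic \cite{CR}. It was recently shown not to be
recursively axiomatisable by Almeida and Knudstorp \cite{AK} and, independently,
by Pawlowski \cite{Pawlowski}. Arbitrary teams give Skvortsov's logic, which is
undecidable \cite{AK} but compact and recursively axiomatisable
\cite{Skvortsov}. The $\otimes$-free case of our third result is thus Skvortsov's
theorem. All the lower bounds just mentioned lie at the first level of the
arithmetical hierarchy. We show that adding $\otimes$ takes Skvortsov's logic
from that level to full second-order logic.

High complexity is familiar for team logics with quantifiers. Yang \cite{Yang}
expresses all second-order sentences in first-order intuitionistic dependence
logic, and Ciardelli and Kontinen \cite{CK} show that inquisitive first-order
logic is not recursively axiomatisable. Our formulas have neither quantifiers
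nor dependence atoms. The classical precedent in a propositional language is
Thomason's reduction of second-order logic to modal frame consequence
\cite{Thomason}.

For Boolean algebras without additional structure, our theorem on quotients is
due to Ershov \cite{Ershov}. Under the continuum hypothesis it can be derived
from Louveau's description of the quotients of $\P\N$ \cite{Louveau}, applied to
an $\aleph_1$-saturated model. We prove it in ZFC.

\subsection{Structure of this paper}

Section~\ref{sec:logic} recalls LTP and defines its downward-closed fragments.
Section~\ref{sec:complete} proves the completeness theorem, and
Section~\ref{sec:encoding} gives the encoding of second-order logic.
Section~\ref{sec:fragments} classifies the fragments. We end with some remaining
questions.

\section{The Logic of Team Properties over powersets}\label{sec:logic}

We write $0,1,-,+,\cdot$ for the operations of a Boolean algebra $B$, and $a-b$
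for $a\cdot(-b)$. The set $\dwn b=\{a\in B\mid a\le b\}$ is a Boolean algebra
with top element $b$. The \emph{external} operators $\bot,\lnot,\lor,\land$ on
$\P B$ are the empty set, complement, union and intersection. The
\emph{internal} operators are
\begin{align*}
\ibot&=\{0\}, & D\otimes E&=\{d+e\mid d\in D,\ e\in E\},\\
\ominus D&=\{-d\mid d\in D\}, & D\odot E&=\{d\cdot e\mid d\in D,\ e\in E\}.
\end{align*}
In \cite{ELO} the last three are written as doubled Boolean connectives. Let
$\Fm$ be the term algebra generated from variables $P_0,P_1,\dots$ by these eight
connectives.

\begin{defin}
A \emph{model} over $B$ is a triple $(B,H,b)$, where $H\colon\Fm\to\P B$ is a
homomorphism and $b\in B$. It is a \emph{countermodel} to $(\Delta,\phi)$ if
$b\in H(\delta)$ for all $\delta\in\Delta$ and $b\notin H(\phi)$. For a class
$\mathcal X$ of Boolean algebras, $\Delta\vDash_{\mathcal X}\phi$ means that there
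is no countermodel over a member of $\mathcal X$. We write $\vDash_B$ when
$\mathcal X=\{B\}$, $\vDash_\Pow$ when $\mathcal X$ is the class of all powerset
algebras $\P X$, and $\vDash$ when it is the class of all Boolean algebras.
\end{defin}

We write $\Delta\vdash\phi$ if $p:\phi$ is derivable from
$\{p:\delta\mid\delta\in\Delta\}$ in the labelled calculus of \cite{ELO}, where
$p$ is an atomic label. All we need about this calculus is that it is finitary
and effective, and that $\Delta\vdash\phi$ iff $\Delta\vDash\phi$
\cite[Sections 2 and 3]{ELO}. A class $\mathcal X$ is \emph{adequate} for a set
of formulas if $\vDash_{\mathcal X}$ and $\vDash$ agree on that set, and $B$ is
\emph{canonical} for it if $\{B\}$ is adequate.

We also regard a model as a first-order structure, namely $B$ with the unary
predicates $H(P_i)$ and the constant $b$. Unfolding the definitions gives,
effectively in $\phi$, a first-order sentence that expresses $b\in H(\phi)$.
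In particular, being a countermodel is preserved under elementary equivalence.

\subsection{Downward-closed fragments}

We use $\top$ and $\to$ as the usual external abbreviations, and put
\[
\up\phi:=\phi\otimes\top,\qquad
\phi\imp\psi:=\lnot\up(\phi\land\lnot\psi),\qquad
\Box\phi:=\lnot\up(\lnot\phi\odot\top).
\]
Thus $b\in D\imp E$ iff every $a\le b$ that lies in $D$ lies in $E$. The set
$\Box D$ is $B$ if $D=B$, and is empty otherwise.

By a \emph{downset} we always mean a nonempty downward-closed subset of a Boolean
algebra. The downsets are closed under $\ibot,\land,\lor,\otimes,\imp$. Let
$P_i^d:=\ibot\lor\lnot\up\lnot P_i$. Then $H(P_i^d)$ is always a downset, and it
equals $H(P_i)$ if that set is a downset. We may therefore treat the $P_i^d$ as
variables ranging over downsets.

\begin{defin}
For $\mathcal C\subseteq\{\ibot,\land,\lor,\otimes,\imp\}$, let $\Fm(\mathcal C)$
be the set of formulas built from the \emph{downset variables} $P_i^d$ by the
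connectives in $\mathcal C$.
\end{defin}

\subsection{Moving between algebras}

We call $\ibot$, $\otimes$ and the external connectives \emph{local}. Formulas in
$\Fm(\mathcal C)$ contain only local connectives.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item If $h\colon A\to B$ is a surjective Boolean homomorphism, then
$D\mapsto h^{-1}(D)$ commutes with all connectives other than $\ibot$.
\item For $b\in B$, the map $D\mapsto D\cap\dwn b$ from $\P B$ to $\P(\dwn b)$
commutes with the local connectives.
\item Let $X\ne\emptyset$, and let $B$ be a complete Boolean algebra with $|X|$
pairwise disjoint nonzero elements. Then there is a surjection $f\colon B\to\P X$
such that $D\mapsto f^{-1}(D)$ commutes with the local connectives.
\end{enumerate}
\end{lemma}

\begin{proof}
The external connectives are immediate in all three cases.

(1) The case of $\ominus$ and the inclusion
$h^{-1}(D)\otimes h^{-1}(E)\subseteq h^{-1}(D\otimes E)$ are clear. Suppose that
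$h(a)=b_1+b_2$, and choose $c_i$ with $h(c_i)=b_i$. Put $a_1=a\cdot c_1$ and
$a_2=a\cdot c_2+(a-c_1)$. Then $a=a_1+a_2$ and $h(a_i)=b_i$, which gives the other
inclusion. Finally, $D\odot E=\ominus(\ominus D\otimes\ominus E)$.

(2) If $d+e\le b$ then $d,e\le b$.

(3) Let $(d_x)_{x\in X}$ be disjoint and nonzero. After enlarging one of them we
may assume that their join is $1$. Put $f(b)=\{x\mid b\cdot d_x\ne0\}$ and
$d_Y=\sum_{x\in Y}d_x$. Then $f(d_Y)=Y$, $f(a+b)=f(a)\cup f(b)$, and
$f(b)=\emptyset$ iff $b=0$. If $f(b)=Y\cup Z$, then $b=b\cdot d_Y+b\cdot d_Z$, and
$f$ maps the two summands to $Y$ and $Z$.
\end{proof}

The next proposition explains the interest of $\vDash_\Pow$ for first-order team
semantics. An \emph{instance} of $\phi\in\Fm(\mathcal C)$ is the result of
substituting formulas of first-order Dependence Logic for its downset variables.

\begin{prop}\label{prop:instances}
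For $\phi\in\Fm(\mathcal C)$, we have $\vDash_\Pow\phi$ iff every instance of
$\phi$ is satisfied by every team in every structure.
\end{prop}

\begin{proof}
Formulas of Dependence Logic define downsets in the algebra $\P T$ of subteams of
a team $T$, and the connectives are computed there. This gives the direction from
left to right.

Conversely, let $(\P X,H,Y)$ be a countermodel to $\phi$. On the disjoint union
of $X$ and $\P X$, let $R_i=\{(x,Z)\mid x\in Z\in H(P_i^d)\}$. Identify subsets of
$X$ with teams for the variable $x$, and let $\mathtt D(y)$ be the atom saying
that $y$ is constant. Then $Z\subseteq X$ satisfies
$\exists y(\mathtt D(y)\land R_i(x,y))$ iff $Z\in H(P_i^d)$. Hence $Y$ refutes the
corresponding instance.
\end{proof}

\section{Completeness and canonical algebras}\label{sec:complete}

No Boolean algebra is canonical for the whole of LTP \cite[Section 3.1]{ELO}. We
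show that the constant $\ibot$ is the only obstacle.

\begin{thm}[Completeness]\label{thm:canonical}
Let $A$ be an infinite complete Boolean algebra, for example $\P\N$ or $\P2^\N$.
\begin{enumerate}
\item The class of quotients of $A$ is adequate for all of LTP.
\item If $\ibot$ does not occur in $\Delta\cup\{\phi\}$, then
\[
\Delta\vDash_A\phi\quad\text{iff}\quad\Delta\vdash\phi .
\]
\end{enumerate}
\end{thm}

Let $\cont=2^{\aleph_0}$. We use the following standard facts, for which see
\cite{Koppelberg}.
\begin{enumerate}
\item[(B1)] A homomorphism from a subalgebra of a Boolean algebra into a complete
Boolean algebra extends to the whole algebra (Sikorski).
\item[(B2)] Let $f$ be a homomorphism from a subalgebra of $C$ into $B$, and let
$c\in C$ and $b\in B$. Suppose that $a\le c\le a'$ implies $f(a)\le b\le f(a')$
for all $a,a'\in\dom f$. Then $f$ extends to the subalgebra generated by
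$\dom f\cup\{c\}$, with $c\mapsto b$.
\item[(B3)] The algebra $\P\N/\mathrm{fin}$ has a free subalgebra on $\cont$
generators (Fichtenholz, Kantorovich and Hausdorff).
\item[(B4)] In a free Boolean algebra, every disjoint family is countable.
\end{enumerate}

\begin{thm}\label{thm:quotient}
Let $\mathfrak B$ be an expansion of a Boolean algebra to a countable first-order
language. There are a structure $\mathfrak B'\equiv\mathfrak B$ and a Boolean
homomorphism from $\P\N$ onto the Boolean reduct of $\mathfrak B'$ that maps all
finite sets to $0$.
\end{thm}

\begin{proof}
Let $C$ be the completion of the free Boolean algebra on generators
$(g_\xi)_{\xi<\cont}$. By (B4), each element of $C$ is a countable join of
elements of the free algebra, so $|C|=\cont$. The free subalgebra given by (B3)
can be mapped onto $C$, and by (B1) so can $\P\N/\mathrm{fin}$. It is therefore
enough to map $C$ onto a suitable $\mathfrak B'$.

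Add countably many Skolem functions to $\mathfrak B$, so that every substructure
of a model of its theory is an elementary substructure. Let $\mathfrak B^*$ be a
$\cont$-saturated elementary extension, with Boolean reduct $B^*$. An
\emph{approximation} is a Boolean homomorphism into $B^*$ from a subalgebra of
$C$ of size less than $\cont$.

\begin{claim}
Let $f$ be an approximation. Any given $c\in C$ can be added to its domain, and
any given $b\in B^*$ can be added to its range, in each case by adjoining one
generator to the domain.
\end{claim}

\begin{proof}[Proof of the claim]
Given $c$, consider the conditions $f(a)\le x$ for $a\le c$ and $x\le f(a')$ for
$c\le a'$, where $a,a'\in\dom f$. Any finitely many of them are satisfied by the
join of the elements $f(a)$ involved. By saturation they have a common solution,
and (B2) applies.

Now let $b$ be given. Below each nonzero $a\in\dom f$ choose a nonzero finite
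product of generators and complements of generators. Fewer than $\cont$
generators are used, so some $g_\xi$ is unused. Every nonzero $a\in\dom f$ meets
both $g_\xi$ and $-g_\xi$. Hence $a\le g_\xi\le a'$ with $a,a'\in\dom f$ forces
$a=0$ and $a'=1$, and by (B2) we may send $g_\xi$ to $b$.
\end{proof}

Enumerate $C$ as $(c_\alpha)_{\alpha<\cont}$. We build an increasing chain of
approximations $f_\alpha$ with $|\dom f_\alpha|\le|\alpha|+\aleph_0$. Start with
domain $\{0,1\}$ and take unions at limits. To obtain $f_{\alpha+1}$, first add
$c_\alpha$ to the domain of $f_\alpha$. Let $K_\alpha$ be the substructure of
$\mathfrak B^*$ generated by the resulting range. It has at most
$|\alpha|+\aleph_0$ elements. Add them to the range one at a time, again taking
unions at limits. This respects the bound on the domain, and since $K_\alpha$ is
closed under the Boolean operations, the range of $f_{\alpha+1}$ is exactly
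$K_\alpha$.

The union of the $f_\alpha$ maps $C$ onto $\bigcup_{\alpha<\cont}K_\alpha$. This
is a substructure of $\mathfrak B^*$, and hence an elementary one. Let
$\mathfrak B'$ be its reduct to the original language.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Choose disjoint nonzero elements $d_n\in A$ and ultrafilters $u_n\ni d_n$, for
$n\in\N$. The homomorphism $a\mapsto\{n\mid a\in u_n\}$ maps $A$ onto $\P\N$, since
it sends $\sum_{n\in Y}d_n$ to $Y$.

Suppose that $\Delta\nvDash\phi$. Applying Theorem~\ref{thm:quotient} to a
countermodel, we obtain a countermodel $(B,H,b)$ together with a surjective
homomorphism $h\colon A\to B$. This proves (1).

Put $H'(P_i)=h^{-1}(H(P_i))$. By Lemma~\ref{lem:transfer}(1) we have
$H'(\psi)=h^{-1}(H(\psi))$ for every $\psi$ without $\ibot$. Under the hypothesis
of (2), the model $(A,H',a)$ is therefore a countermodel whenever $h(a)=b$. So
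$\Delta\vDash_A\phi$ implies $\Delta\vDash\phi$, that is, $\Delta\vdash\phi$. The
converse is soundness.
\end{proof}

\begin{cor}
In the language of $\otimes$ and the external connectives, the logics of $\P\N$,
of all powersets and of all Boolean algebras coincide. This logic is compact and
$\Sigma^0_1$-complete.
\end{cor}

\begin{proof}
Hardness is Knudstorp's reduction from the complement of the tiling problem
\cite{Knudstorp}. The rest follows from Theorem~\ref{thm:canonical}.
\end{proof}

\section{Encoding second-order logic}\label{sec:encoding}

We now allow $\ibot$. Recall that a $\Pi^n_1$ formula of arithmetic begins with
universal quantifiers over subsets of $\P^{n-1}\N$, followed by quantifiers of
lower types only. Second-order logic always has its full semantics.

\begin{thm}\label{thm:hard}
Let $L$ be a decidable set with
$\Fm(\ibot,\lor,\otimes,\imp)\subseteq L\subseteq\Fm$.
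\begin{enumerate}
\item The set $\{\phi\in L\mid{}\vDash_\Pow\phi\}$ is many-one equivalent to the
set of valid second-order sentences.
\item Validity of formulas of $L$ is $\Pi^2_1$-complete over $\P\N$ and
$\Pi^3_1$-complete over $\P2^\N$.
\item It is $\Pi^2_1$-hard over every class of complete Boolean algebras that has
an infinite member.
\end{enumerate}
\end{thm}

We consider first-order sentences $\sigma$ with equality, in finite relational
vocabularies that contain a unary symbol $U$ and a binary symbol $\varepsilon$.
For an element $c$ of a structure, let $\ext(c)=\{u\in U\mid u\eps c\}$. The
structure is \emph{full} if every subset of $U$ has the form $\ext(c)$. The
theorem will follow from the next proposition.

\begin{prop}\label{prop:reduction}
From $\sigma$ one can compute $\phi_\sigma\in\Fm(\ibot,\lor,\otimes,\imp)$ such
that the following hold for every complete Boolean algebra $B$.
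\begin{enumerate}
\item If $\nvDash_B\phi_\sigma$, then $\sigma$ has a full model such that $B$
contains $|U|$ pairwise disjoint nonzero elements.
\item If $\kappa$ is infinite, $B$ contains $\kappa$ pairwise disjoint nonzero
elements, and $\sigma$ has a full model with $|U|\le\kappa$, then
$\nvDash_B\phi_\sigma$.
\end{enumerate}
\end{prop}

\subsection{Systems of conditions}

A \emph{system} consists of finitely many \emph{inclusions} $\alpha_j\le\beta_j$
$(1\le j\le n)$ and \emph{exclusions} $1\notin\gamma_j$ $(1\le j\le r)$, where
$r\ge1$ and all formulas belong to $\Fm(\ibot,\land,\lor,\otimes,\imp)$. In a
system, $\top$ stands for $\ibot\imp\ibot$. A \emph{solution} in $B$ assigns
downsets of $B$ to the variables so that all conditions hold, with $\le$ read as
$\subseteq$.

\begin{lemma}\label{lem:system}
From a system one can compute $\phi\in\Fm(\ibot,\lor,\otimes,\imp)$ such that, for
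all $B$, we have $\nvDash_B\phi$ iff the system has a solution in $\dwn b$ for
some $b\in B$.
\end{lemma}

\begin{proof}
Replace an innermost conjunction $\alpha\land\beta$ by a new variable $Q$ and add
$Q\le\alpha$, $Q\le\beta$ and $\alpha\le\beta\imp Q$. These say exactly that
$Q=\alpha\land\beta$, so by repeating this step we may assume that $\land$ does
not occur. Let $\phi$ be
\[
(\alpha_1\imp\beta_1)\imp\bigl(\cdots\imp\bigl((\alpha_n\imp\beta_n)\imp
(\gamma_1\lor\dots\lor\gamma_r)\bigr)\cdots\bigr).
\]
By downward closure, $\phi$ fails somewhere iff some $b$ lies in every
$\alpha_j\imp\beta_j$ and in no $\gamma_j$. By Lemma~\ref{lem:transfer}(2), this
says that the restriction of the assignment to $\dwn b$ is a solution.
\end{proof}

\subsection{Grids}

Our coding gives each first-order variable its own domain. We therefore need a
way of recovering an ordinary structure. The argument is familiar from the theory
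of diagonal-free cylindric algebras; compare \cite{Johnson}.

Fix $\sigma$. Choose $k$ at least three times the largest arity in the
vocabulary, and so large that the variables of $\sigma$ are among
$x_1,\dots,x_k$. Note that $k\ge6$. In the construction of $\phi_\sigma$ all
first-order formulas use only these variables, and equations count as atomic
formulas.

\begin{defin}
A \emph{grid} consists of nonempty sets $M_1,\dots,M_k$, regarded as disjoint, and
an arbitrary subset of $M_1\times\dots\times M_k$ for each atomic formula.
Formulas are evaluated at tuples $\bar a$ in this product. An atomic formula
holds at the tuples in its set, and $x_i$ ranges over $M_i$.
\end{defin}

We write $\bar a[b/i]$ for $\bar a$ with $b$ in position $i$. Let $\Eq$ be the
conjunction of the following formulas, each prefixed by
$\forall x_1\dots\forall x_k$:
\begin{enumerate}
\item[(E1)] $\theta\to\forall x_i\theta$, for atomic $\theta$ not containing $x_i$;
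\item[(E2)] $x_i=x_i$ and $\exists x_j\,(x_i=x_j)$;
\item[(E3)] $x_i=x_j\to(\theta\leftrightarrow\theta')$, where $\theta$ is atomic and
$\theta'$ arises from $\theta$ by replacing some occurrences of $x_i$ by $x_j$.
\end{enumerate}

\begin{lemma}\label{lem:grid}
If a grid satisfies $\Eq$, there are an ordinary structure $\M$ and surjections
$\pi_i\colon M_i\to M$ such that every formula $\theta$ holds at $\bar a$ iff
$\M\vDash\theta[\pi_1a_1,\dots,\pi_ka_k]$.
\end{lemma}

\begin{proof}
For $i\ne j$, call $a\in M_i$ and $b\in M_j$ \emph{neighbours} if $x_i=x_j$ holds at
the tuples with these entries. This is well defined by (E1). By (E2) and (E3) the
relation is symmetric, it is transitive for elements of three different $M_i$,
and each element of $M_i$ has a neighbour in every other $M_j$. By (E1) and (E3)
we also have:
\begin{itemize}
\item[$(\dagger)$] Let $\theta$ be atomic, and let $\theta'$ arise by replacing
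some occurrences of $x_i$ by a variable $x_l$ not in $\theta$. If $b\in M_l$ is a
neighbour of $a_i$, then $\theta$ holds at $\bar a$ iff $\theta'$ holds at
$\bar a[b/l]$.
\end{itemize}

Call $a,a'\in M_i$ \emph{twins} if they have a common neighbour. They then have one
in every $M_l$ with $l\ne i$. Applying $(\dagger)$ to all occurrences of $x_i$, and
then (E1), we see that exchanging twins does not affect any atomic formula. In
particular, twins have the same neighbours. It follows that being neighbours or
twins is an equivalence relation on $M_1\cup\dots\cup M_k$, and that each class
meets every $M_i$.

Let $M$ be the set of classes, and let the $\pi_i$ be the quotient maps. For an
$m$-ary symbol $R$, put $(\pi_1a_1,\dots,\pi_ma_m)\in R^{\M}$ iff $R(x_1,\dots,x_m)$
holds at $\bar a$. This is well defined by (E1) and the remark on twins. The
conclusion of the lemma now holds for these formulas and for equations.

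Consider any other atomic formula $R(x_{i_1},\dots,x_{i_m})$. As $k\ge3m$, we can
use $(\dagger)$ to move its arguments one at a time to $m$ distinct variables with
indices outside $\{1,\dots,m,i_1,\dots,i_m\}$, and then to $x_1,\dots,x_m$. Each step
preserves the truth value and the classes of the arguments. This settles the
atomic case. The rest is an induction, using the surjectivity of the $\pi_i$.
\end{proof}

\subsection{The system of a sentence}

Let $\tau$ be the conjunction of $\sigma$, $\Eq$ and two sentences saying that
$\emptyset$ and $U$ have the form $\ext(c)$. Put
\begin{align*}
\delta_1&:=U(x_1)\land U(x_2)\land x_1\ne x_2,\\
\delta_2&:=U(x_1)\land U(x_2)\land\bigl(\lnot(x_1\eps x_3)\lor x_2\eps x_3\bigr).
\end{align*}
We keep first-order formulas in negation normal form, and write $\bar\theta$ for
the normal form of $\lnot\theta$. Let $\Theta$ be the finite set obtained by closing
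$\tau,\delta_1,\delta_2$ and the atomic formulas under subformulas and under
$\theta\mapsto\bar\theta$.

The system has the downset variables $A_0,\dots,A_k$, $S_1,\dots,S_k$,
$N_1,\dots,N_k$, $E$, $G$, and $T_\theta$ for $\theta\in\Theta$. The idea is as
follows. The $A_i$ divide the top element into $k+1$ parts. For $i\ge1$, the values
of $x_i$ are coded in part $i$. The codes generate $S_i$, and their complements in
that part generate $N_i$. Part $0$ is a marker, and $T_\theta$ records the marked
tuples that satisfy $\theta$. We abbreviate
\begin{align*}
S&:=A_0\otimes S_1\otimes\dots\otimes S_k, & N&:=N_1\otimes\dots\otimes N_k,\\
A_{\ne i}&:=\textstyle\bigotimes_{j\ne i}A_j, & K&:=A_{\ne0}\lor A_{\ne1}\lor A_{\ne2}.
\end{align*}
The conditions are the following, for all subscripts that belong to $\Theta$.
\begin{enumerate}
\item[(S1)] $\top\le A_0\otimes\dots\otimes A_k$, \quad $A_i\land A_j\le\ibot$ for
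$i\ne j$, \quad $S_i\le A_i$, \quad $N_i\le A_i$.
\item[(S2)] $T_\theta\le S$, \quad $S\le T_\theta\lor T_{\bar\theta}$, \quad
$1\notin(T_\theta\land T_{\bar\theta})\otimes N$.
\item[(S3)] $T_{\theta\land\eta}\le T_\theta\land T_\eta$, \quad
$T_{\theta\lor\eta}\le T_\theta\lor T_\eta$.
\item[(S4)] $(T_{\forall x_i\theta}\land A_{\ne i})\otimes S_i\le T_\theta$, \quad
$T_{\exists x_i\theta}\otimes A_i\le T_\theta\otimes N_i$.
\item[(S5)] $\top\le T_\tau\otimes N$.
\item[(S6)] $E\land T_{\delta_1}\le K$.
\item[(S7)] $(E\imp K)\le G\otimes N_3$, \quad $G\land A_3\le S_3$, \quad
$1\notin(G\land T_{\delta_2})\otimes N$.
\end{enumerate}
Conditions (S1)--(S5) describe a model of $\sigma$, and (S6) and (S7) make it full.

\subsection{From solutions to models}

Fix a solution of (S1)--(S5) in a Boolean algebra $B$. By (S1) we can write
$1=e_0+\dots+e_k$ with $e_i\in A_i$, and members of different $A_i$ are disjoint.
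Hence $A_i=\dwn e_i$. It follows that $y\in S$ iff $y\cdot e_i\in S_i$ for all
$i\ge1$, and that $w\in N$ iff $w\cdot e_0=0$ and $w\cdot e_i\in N_i$ for all $i\ge1$.
Define
\[
M_i=\{a\in S_i\mid e_i-a\in N_i\},\qquad
\langle\bar a\rangle=e_0+a_1+\dots+a_k\quad(\bar a\in M_1\times\dots\times M_k).
\]
The elements $\langle\bar a\rangle$ are exactly those $y\in S$ with $-y\in N$. By
(S5) we have $1=y+w$ with $y\in T_\tau\subseteq S$ and $w\in N$. As $-y\le w$, some
$\langle\bar a\rangle$ lies in $T_\tau$. In particular the $M_i$ are nonempty. Note
also that an exclusion $1\notin D\otimes N$ implies that no $\langle\bar a\rangle$
lies in $D$.

Make the $M_i$ into a grid by letting an atomic formula $\theta$ hold at $\bar a$ iff
$\langle\bar a\rangle\in T_\theta$.

\begin{lemma}\label{lem:truth}
For all $\theta\in\Theta$, we have $\langle\bar a\rangle\in T_\theta$ iff $\theta$
holds at $\bar a$.
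\end{lemma}

\begin{proof}
We prove the direction from left to right by induction on $\theta$.
\begin{itemize}
\item For literals use the definition and the exclusion in (S2). For conjunctions
and disjunctions use (S3).
\item Suppose that $\langle\bar a\rangle\in T_{\forall x_i\theta}$ and $a\in M_i$. Then
$\langle\bar a\rangle-e_i\in T_{\forall x_i\theta}\land A_{\ne i}$, and (S4) gives
$\langle\bar a[a/i]\rangle\in T_\theta$. So $\theta$ holds at $\bar a[a/i]$.
\item Suppose that $\langle\bar a\rangle\in T_{\exists x_i\theta}$. By (S4),
$\langle\bar a\rangle+e_i=y+w$ with $y\in T_\theta$ and $w\in N_i$. Put $a=y\cdot e_i$.
Then $a\in S_i$ because $y\in S$, and $e_i-a\le w$, so $a\in M_i$. Since $w\le e_i$, we
have $y=\langle\bar a[a/i]\rangle$. So $\theta$ holds at $\bar a[a/i]$.
\end{itemize}
Conversely, if $\theta$ holds at $\bar a$, then
$\langle\bar a\rangle\notin T_{\bar\theta}$ by what we just proved. Hence
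$\langle\bar a\rangle\in T_\theta$ by (S2).
\end{proof}

The grid therefore satisfies $\tau$, and Lemma~\ref{lem:grid} yields a structure
$\M\vDash\tau$ with surjections $\pi_i\colon M_i\to M$.

\begin{lemma}\label{lem:full}
Suppose that $B$ is complete and that (S6) and (S7) hold as well. Then $\M$ is full,
and $B$ contains $|U|$ pairwise disjoint nonzero elements.
\end{lemma}

\begin{proof}
The sets $\emptyset$ and $U$ are taken care of by $\tau$. Let
$\emptyset\ne Z\subsetneq U$, and put
\[
y_1^Z=\sum\{a\in M_1\mid\pi_1a\in Z\},\qquad
y_2^Z=\sum\{a\in M_2\mid\pi_2a\in U\setminus Z\}
\]
and $y=y_1^Z+y_2^Z+\sum_{j\ne1,2}e_j$.

We first show that $y\in E\imp K$. Otherwise some $z\le y$ with $z\in E$ meets each
of $e_0,e_1,e_2$. Then $z$ meets $y_1^Z$ and $y_2^Z$, and so it meets some
$a_1\in M_1$ with $\pi_1a_1\in Z$ and some $a_2\in M_2$ with
$\pi_2a_2\in U\setminus Z$. Extend these to a tuple $\bar a$. It satisfies
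$\delta_1$, so $z\cdot\langle\bar a\rangle\in E\land T_{\delta_1}$ by
Lemma~\ref{lem:truth}. But $z\cdot\langle\bar a\rangle$ meets each of $e_0,e_1,e_2$,
contradicting (S6).

By (S7) we can now write $y=g+w$ with $g\in G$ and $w\in N_3$. Put $c=g\cdot e_3$.
Then $c\in S_3$ by (S7), and $e_3-c\le w$, so $c\in M_3$. If a tuple $\bar a$ has
$a_1\le y_1^Z$, $a_2\le y_2^Z$ and $a_3=c$, then $\langle\bar a\rangle\le g$ and hence
$\langle\bar a\rangle\in G$. By the exclusion in (S7) and Lemma~\ref{lem:truth},
$\delta_2$ fails at $\bar a$. We have shown:
\begin{itemize}
\item[$(\ddagger)$] If $a_i\in M_i$, $a_i\le y_i^Z$ and $\pi_ia_i\in U$ for $i=1,2$,
then $\pi_1a_1\in\ext(\pi_3c)$ and $\pi_2a_2\notin\ext(\pi_3c)$.
\end{itemize}
Since $Z$ and $U\setminus Z$ are nonempty, this gives $\ext(\pi_3c)=Z$. Thus $\M$
is full.

The exclusions show that $B$ is non-trivial, so for the last assertion we may
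assume that $|U|\ge2$. For $u\in U$ choose $a_u\in M_1$ with $\pi_1a_u=u$. By
$(\ddagger)$ for $Z=U\setminus\{u\}$, the element $d_u=a_u-y_1^{U\setminus\{u\}}$ is
nonzero. For $v\ne u$ we have $d_v\le a_v\le y_1^{U\setminus\{u\}}$, so
$d_u\cdot d_v=0$.
\end{proof}

\subsection{From models to solutions}

Let $\M\vDash\tau$. Suppose that we are given a set $W$ and \emph{codes}
$[m]\subseteq W$ for $m\in M$, such that $[m]\subseteq[m']$ only if $m=m'$. Let
$X=\{*\}\cup(\{1,\dots,k\}\times W)$, and for $Y\subseteq X$ write
$Y_i=\{w\mid(i,w)\in Y\}$. Define downsets of $\P X$ by $A_0=\P\{*\}$,
$A_i=\P(\{i\}\times W)$ and
\begin{align*}
S_i&=\{Y\in A_i\mid Y_i\subseteq[m]\text{ for some }m\in M\},\\
N_i&=\{Y\in A_i\mid Y_i\cap[m]=\emptyset\text{ for some }m\in M\}.
\end{align*}
Put $Y\in T_\theta$ iff $Y$ has a \emph{witness} for $\theta$, that is, a tuple
$\bar m\in M^k$ such that $Y_i\subseteq[m_i]$ for all $i$, and
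$\M\vDash\theta[\bar m]$ if $*\in Y$.

\begin{lemma}\label{lem:coding}
These downsets solve (S1)--(S5).
\end{lemma}

\begin{proof}
Conditions (S1), (S3), (S5) and the inclusions in (S2) follow directly from the
definitions.

Suppose that $X=Y\cup Y'$ with $Y'\in N$. Then $*\in Y$, and there is a tuple
$\bar m$ with $[m_i]\subseteq Y_i$ for all $i$. As the codes are incomparable,
$\bar m$ is the only possible witness for $Y$. So $Y$ cannot lie in both $T_\theta$
and $T_{\bar\theta}$, which proves the exclusion in (S2).

For (S4), first let $Y\in A_{\ne i}$ have the witness $\bar m$ for
$\forall x_i\theta$, and let $Y'\in A_i$ with $Y'_i\subseteq[m]$. Then $Y\cup Y'$ has
the witness $\bar m[m/i]$ for $\theta$. Next let $Y$ have the witness $\bar m$ for
$\exists x_i\theta$, and let $Y'\in A_i$. If $*\in Y$, choose $m$ with
$\M\vDash\theta[\bar m[m/i]]$, and otherwise choose any $m$. The part of $Y\cup Y'$
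inside $\{i\}\times(W\setminus[m])$ lies in $N_i$, and the remaining part has the
witness $\bar m[m/i]$ for $\theta$.
\end{proof}

\begin{lemma}\label{lem:solution}
If $\kappa$ is infinite and $\sigma$ has a full model with $|U|\le\kappa$, then
(S1)--(S7) have a solution in $\P X$ for a set $X$ of size $\kappa$.
\end{lemma}

\begin{proof}
A full model $\M$ of $\sigma$ satisfies $\tau$. By passing to an elementary
substructure that contains $U$ and a representative of each subset of $U$, we may
assume that $|M|\le2^\kappa$. Let $W$ be the disjoint union of $U$ and
$\kappa\times2$. Put $[u]=\{u\}$ for $u\in U$, and code the other elements by the
graphs of distinct functions $\kappa\to2$. These codes are incomparable, so
Lemma~\ref{lem:coding} applies, and $|X|=\kappa$.

Let $E$ be the least downset containing the sets $\{*,(1,u),(2,u)\}$ for $u\in U$.
These sets are the only members of $E$ outside $K$. A witness for such a set has
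$m_1=m_2=u$, so none of them lies in $T_{\delta_1}$. This proves (S6).

Put $Y\in G$ iff there is $c\in M$ such that $Y_3\subseteq[c]$ and, if $*\in Y$, also
\[
Y_1\cap U\subseteq\ext(c)\qquad\text{and}\qquad Y_2\cap\ext(c)=\emptyset .
\]
This is a downset with $G\land A_3\le S_3$. If $Y\in E\imp K$, then $*\notin Y$ or
$Y_1\cap Y_2\cap U=\emptyset$. By fullness, choose $c$ with $\ext(c)=Y_1\cap U$. The
part of $Y$ inside $\{3\}\times(W\setminus[c])$ lies in $N_3$, and the remaining part
lies in $G$. This proves the first inclusion in (S7).

Finally, suppose that $X=Y\cup Y'$ with $Y\in G\land T_{\delta_2}$ and $Y'\in N$. As in
the previous proof, $*\in Y$ and $Y_i=[m_i]$ for a tuple $\bar m$ satisfying
$\delta_2$. In particular $m_1,m_2\in U$. The element $c$ in the definition of $G$
must be $m_3$. So $m_1\in\ext(m_3)$ and $m_2\notin\ext(m_3)$, contrary to $\delta_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
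Let $\phi_\sigma$ be the formula given by Lemma~\ref{lem:system} for (S1)--(S7). If
$\nvDash_B\phi_\sigma$, the system has a solution in a complete algebra $\dwn b$, and
Lemma~\ref{lem:full} gives (1). Under the hypotheses of (2),
Lemma~\ref{lem:solution} refutes $\phi_\sigma$ over $\P X$ with $|X|=\kappa$.
Lemma~\ref{lem:transfer}(3) transfers the refutation to $B$.
\end{proof}

\subsection{The complexity of validity}

What remains is the usual translation between higher-order sentences and full
models, which goes back to Hintikka \cite{Hintikka}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(1) Let $\chi$ be a second-order sentence. We may assume that it has no function
symbols or function variables. Take new symbols $U$, $\varepsilon$, $V$, and $J_m$
for each arity $m$ of a relation variable in $\chi$. Let $\sigma(\chi)$ say that
$\emptyset\ne V\subseteq U$, that $J_m$ is the graph of an injection $V^m\to U$, and
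that $\chi$ holds on $V$ when its $m$-ary relation variables range over the sets
$J_m^{-1}(\ext(c))$. In a full model these are all the subsets of $V^m$. Hence, for
infinite $\kappa$, the sentence $\chi$ has a model of size at most $\kappa$ iff
$\sigma(\chi)$ has a full model with $|U|\le\kappa$. By
Proposition~\ref{prop:reduction},
\begin{equation}\label{eq:size}
\chi\text{ has a model of size at most }\kappa
\quad\text{iff}\quad\nvDash_{\P\kappa}\phi_{\sigma(\chi)} ,
\end{equation}
and $\lnot\chi$ is valid iff $\vDash_\Pow\phi_{\sigma(\chi)}$.

Conversely, let $\phi\in\Fm$. Fullness is expressed by a second-order sentence. In
a full structure, the elements modulo equality of extensions form a copy of
$\P U$, whose Boolean operations are definable from $\varepsilon$. We can thus
compute a second-order sentence $\chi_\phi$ saying that the structure is full and
that some unary predicates define a countermodel to $\phi$ on this copy. Then
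$\vDash_\Pow\phi$ iff $\lnot\chi_\phi$ is valid.

(2) and (3) Validity over $\P X$ is expressed by universal quantifiers over subsets
of $\P X$, followed by quantifiers over $\P X$. This gives the upper bounds in (2).

Given a $\Pi^2_1$ sentence $\forall\mathcal Y_1\dots\forall\mathcal Y_n\,\psi$, let
$\sigma$ say the following. The set $U$ carries a model of arithmetic with induction
for all sets $\ext(c)$. The unary predicates $\mathcal Y_j$ respect equality of
extensions. The formula $\psi$ fails when its set variables range over the sets
$\ext(c)$. In every full model of $\sigma$ the set $U$ is a copy of $\N$, and such a
model exists iff the given sentence is false. Every infinite Boolean algebra has
infinitely many disjoint nonzero elements, so Proposition~\ref{prop:reduction}
proves (3) and the first half of (2).

For a $\Pi^3_1$ sentence, let $\sigma$ say instead that $U$ is the disjoint union of
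$V_0$ and $V_1$, that $V_0$ carries a model of arithmetic with induction for the sets
$\ext(c)\cap V_0$, and that each of these sets equals $\ext(v)\cap V_0$ for exactly one
$v\in V_1$. In a full model, $V_0$ and $V_1$ are copies of $\N$ and $\P\N$, so
$|U|=\cont$, and the sets $\ext(c)\cap V_1$ form a copy of $\P\P\N$. Add the negation
of the given sentence as before, and apply Proposition~\ref{prop:reduction} with
$\kappa=\cont$.
\end{proof}

The \emph{L\"owenheim number} of second-order logic is the least $\kappa$ such that
every satisfiable second-order sentence has a model of size at most $\kappa$.

\begin{cor}\label{cor:ch}
\begin{enumerate}
\item There is a formula in $\Fm(\ibot,\lor,\otimes,\imp)$ which, provably in ZFC, is
valid in the valuation model iff the continuum hypothesis holds.
\item The least infinite $\kappa$ such that every formula refutable over a powerset is
refutable over some $\P X$ with $|X|\le\kappa$ is the L\"owenheim number of
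second-order logic.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply \eqref{eq:size} with $\kappa=\cont$ to a sentence saying that the
domain is uncountable, but too small to index all subsets of a countably infinite
subset. For (2), one inequality follows from
Proposition~\ref{prop:reduction} applied to $\sigma(\chi)$. The other follows by
considering $\chi_\phi$.
\end{proof}

Conditions (S1)--(S5) do not need implication. This has a consequence for the
propositional dependence logic $\mathrm{PD}^\lor$ of \cite{YV16}, whose formulas are
built from literals by $\ibot,\land,\lor,\otimes$. It complements the results on
inquisitive logic in \cite{AK}, where propositional dependence logic is suggested
as a further case. A \emph{rule} leads from finitely many entailments
$\alpha_j\vDash\beta_j$ to an entailment $\alpha\vDash\beta$, all in
$\Fm(\ibot,\land,\lor,\otimes)$. It is \emph{sound} if it preserves validity under every
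substitution of $\mathrm{PD}^\lor$-formulas for its variables.

\begin{cor}\label{cor:rules}
The set of sound rules of $\mathrm{PD}^\lor$ is $\Pi^0_1$-complete, and hence not
recursively enumerable.
\end{cor}

\begin{proof}
The $\mathrm{PD}^\lor$-formulas in $n$ variables define exactly the downsets of
$\P2^n$, and entailment between them is inclusion \cite{YV16}. So a rule is sound iff
it holds for downsets in every $\P2^n$, which is a $\Pi^0_1$ condition.

Let $\sigma$ be a sentence in which $U$ and $\varepsilon$ do not occur. In (S1)--(S5),
replace $\top$ by $A:=A_0\otimes\dots\otimes A_k$. Consider the rule from the inclusions
to $A\vDash\gamma_1\lor\dots\lor\gamma_r$, where $1\notin\gamma_j$ are the exclusions. If
it fails at a team $Y\subseteq2^n$, restriction gives a solution of (S1)--(S5) in the
finite algebra $\P Y$. Then Lemmas~\ref{lem:truth} and~\ref{lem:grid} give a finite
model of $\sigma$.

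Conversely, a finite model of $\sigma$ satisfies $\tau$ when $U$ is taken to be empty.
Lemma~\ref{lem:coding} with $W=M$ and $[m]=\{m\}$ gives a solution over a finite set
$X$. Regarding $X$ as a subset of some $2^n$, we see that the rule fails. The result
follows from Trakhtenbrot's theorem that finite satisfiability is
$\Sigma^0_1$-complete \cite{Trakhtenbrot}.
\end{proof}

\section{Classifying the fragments}\label{sec:fragments}

We now show that the two behaviours found above are the only ones, both for
fragments with all external connectives and for the downward-closed fragments.

\subsection{Arbitrary team properties}

\begin{thm}\label{thm:internal}
Let $I\subseteq\{\ibot,\ominus,\otimes,\odot\}$, and consider the formulas built from
the external connectives and those in $I$. If $I$ contains $\ibot$ and one of
$\otimes,\odot$, then validity over powersets is many-one equivalent to second-order
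validity. Otherwise the class of powerset algebras is adequate for these formulas.
\end{thm}

\begin{proof}
Theorem~\ref{thm:canonical} covers the case $\ibot\notin I$. Theorem~\ref{thm:hard}
covers the case $\ibot,\otimes\in I$ and gives the upper bound in general.

Suppose that $\ibot,\odot\in I$. For a formula $\phi$ with only local connectives,
obtain $\phi^\partial$ by replacing $\otimes$ by $\odot$ and $\ibot$ by a new variable
$Q$. Let $\rho$ be $\ibot\land(Q\odot\top)\land\lnot(Q\odot\lnot\ibot)$. Then
$b\in H(\rho)$ iff $b=0$ and $H(Q)=\{1\}$. Complementation is an isomorphism from
$(B,0,+)$ to $(B,1,\cdot)$. So $\vDash_\Pow\rho\to\phi^\partial$ iff $\phi$ always holds
at the top element of a powerset algebra. By Lemma~\ref{lem:transfer}(2), this is
equivalent to $\vDash_\Pow\phi$.

It remains to consider $I\subseteq\{\ibot,\ominus\}$. A finite Boolean algebra is
isomorphic to a powerset algebra. An infinite countermodel may be taken to have size
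$\cont$, by the L\"owenheim--Skolem theorem. Its reduct $(B,0,-)$ is then isomorphic to
that of $\P\N$, since both are sets of size $\cont$ with a distinguished point and an
involution without fixed points.
\end{proof}

\subsection{Downward-closed team properties}

Write $\psi^\perp$ for $\psi\imp\ibot$. On downsets this is the strict negation of
\cite{ELO}: we have $b\in D^\perp$ iff $-b$ is an upper bound of $D$. Let
\[
\EM=\{\Box(\psi^\perp\otimes\psi^{\perp\perp})\mid
\psi\in\Fm(\ibot,\land,\otimes,\imp)\}.
\]
These are the principal variable axioms of \cite[Section 6.2]{ELO}, with negated
formulas in place of the variables.

\begin{thm}\label{thm:down}
Let $\mathcal C\subseteq\{\ibot,\land,\lor,\otimes,\imp\}$. If $\mathcal C$ contains
$\ibot,\lor,\otimes$ and $\imp$, then validity over powersets in $\Fm(\mathcal C)$ is
many-one equivalent to second-order validity.

Otherwise $\vDash_\Pow$ is given on $\Fm(\mathcal C)$ by Table~\ref{tab:down}. It is then
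compact, it is recursively enumerable for finite sets of premises, and it agrees with
$\vDash_{\P X}$ for every infinite $X$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{cl}
\toprule
Missing from $\mathcal C$ & $\Delta\vDash_\Pow\phi$ is equivalent to\\
\midrule
$\ibot$ & $\Delta\vdash\phi$\\
$\imp$ & $\Delta\vdash\phi$\\
$\lor$ & $\EM,\Delta\vdash\phi$\\
$\otimes$ & entailment over all atomic Boolean algebras\\
\bottomrule
\end{tabular}
\medskip
\caption{The axiomatisable downward-closed fragments.}\label{tab:down}
\end{table}

We need the following facts on suprema. The first is implicit in
\cite[Section 6]{ELO}.

\begin{lemma}\label{lem:sup}
A downset $D$ has a supremum $s(D)$ iff $1\in D^\perp\otimes D^{\perp\perp}$. If $D$ and
$E$ have suprema, then
\begin{gather*}
s(D\land E)=s(D)\cdot s(E),\qquad s(D\otimes E)=s(D)+s(E),\\
s(D\imp E)=-s(D)+s(E).
\end{gather*}
\end{lemma}

\begin{proof}
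We have $-c\in D^\perp$ iff $c$ is an upper bound of $D$, and $c\in D^{\perp\perp}$ iff
$c$ lies below every upper bound of $D$. This proves the first assertion.

The equation for $\otimes$ is clear. The one for $\land$ is the infinite distributive
law, since $D\land E=\{d\cdot e\mid d\in D,\ e\in E\}$. The downset $D\imp E$ contains
$-s(D)$ and includes $E$. Moreover, if $b\in D\imp E$, then $b\cdot d\in E$ for all
$d\in D$, and so $b\cdot s(D)\le s(E)$. This gives the last equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
The first assertion is contained in Theorem~\ref{thm:hard}.

Each row of the table describes entailment over a class $\mathcal K$ of models. It is
the class of all models in the first two rows, of the models of $\EM$ in the third, and
of the models over atomic algebras in the fourth. In each case $\mathcal K$ has a
recursive first-order axiomatisation, so entailment over it is compact and recursively
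enumerable. It also contains all models over powersets, by Lemma~\ref{lem:sup} in the
third case. By Lemma~\ref{lem:transfer}(3), it suffices to turn a countermodel
$(B,H,b)\in\mathcal K$ into a countermodel over $\P X$ with $X$ countable and nonempty.

Note that $b\ne0$, because $H(\phi)$ is a downset. Let
$\mathcal D=\{H(\psi)\mid\psi\in\Fm(\mathcal C)\}$. We will define a map $D\mapsto D^\sharp$
from $\mathcal D$ to the downsets of $\P X$ that commutes with the connectives in
$\mathcal C$, and a team $Y_0$ such that $Y_0\in D^\sharp$ iff $b\in D$. Assigning
$H(P_i^d)^\sharp$ to $P_i$ then gives a countermodel at $Y_0$.

\medskip\noindent\emph{The case $\ibot\notin\mathcal C$.}
By Theorem~\ref{thm:quotient} we may assume that there is a surjective homomorphism
$h\colon\P\N\to B$. Let $D^\sharp=h^{-1}(D)$, choose $Y_0$ with $h(Y_0)=b$, and apply
Lemma~\ref{lem:transfer}(1).

\medskip\noindent\emph{The case ${\imp}\notin\mathcal C$.}
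We may assume that $B$ is countable, and hence that it is a subalgebra of $\P\N$. Let
$D^\sharp=\{Y\mid Y\subseteq d\text{ for some }d\in D\}$ and $Y_0=b$. The connectives
$\ibot$ and $\lor$ are clearly preserved. For $\land$, note that $Y\subseteq d$ and
$Y\subseteq e$ give $Y\subseteq d\cdot e$. For $\otimes$, note that $Y\subseteq d+e$ gives
$Y=(Y\cap d)\cup(Y\cap e)$.

\medskip\noindent\emph{The case ${\lor}\notin\mathcal C$.}
By Theorem~\ref{thm:quotient} we may assume that there is a surjective homomorphism
$h\colon\P\N\to B$ that maps finite sets to $0$. By $\EM$ and Lemma~\ref{lem:sup}, every
$D\in\mathcal D$ has a supremum. Let $B_0$ be the countable subalgebra generated by $b$
and these suprema. Non-trivial countable Boolean algebras are projective
\cite{Halmos}, so there is a homomorphism $\lambda\colon B_0\to\P\N$ with
$h(\lambda(a))=a$ for all $a\in B_0$. Put
\[
X_D=\lambda(s(D)),\qquad D^\sharp=\{Y\subseteq X_D\mid h(Y)\in D\},\qquad Y_0=\lambda(b).
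\]
Then $Y_0\in D^\sharp$ iff $b\in D$. Also $\{0\}^\sharp=\{\emptyset\}$. By
Lemma~\ref{lem:sup}, $\land$ is preserved and
$D^\sharp\otimes E^\sharp\subseteq(D\otimes E)^\sharp$.

Let $Y\in(D\otimes E)^\sharp$, so that $Y\subseteq X_D\cup X_E$. By
Lemma~\ref{lem:transfer}(1) we have $Y=Z_1\cup Z_2$ with $d:=h(Z_1)\in D$ and
$e:=h(Z_2)\in E$. Put
\[
Z_1'=(Z_1\cap X_D)\cup(Y\setminus X_E),\qquad Z_2'=(Z_2\cap X_E)\cup(Y\setminus X_D).
\]
Then $Y=Z_1'\cup Z_2'$, $Z_1'\subseteq X_D$ and $h(Z_1')=d+((d+e)-s(E))=d$. So
$Z_1'\in D^\sharp$, and likewise $Z_2'\in E^\sharp$. Thus $\otimes$ is preserved.

By Lemma~\ref{lem:sup}, we have $Y\in(D\imp E)^\sharp$ iff
\[
Y\cap X_D\subseteq X_E\qquad\text{and}\qquad h(Y)\in D\imp E .
\]
These two conditions imply directly that $Y\in D^\sharp\imp E^\sharp$. Conversely, let
$Y\in D^\sharp\imp E^\sharp$. If $x\in Y\cap X_D$, then $\{x\}\in D^\sharp$ because
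$h(\{x\})=0$. Hence $\{x\}\in E^\sharp$ and $x\in X_E$. If $d\le h(Y)$ and $d\in D$, choose
$Z$ with $h(Z)=d$. The subteam $Z\cap Y\cap X_D$ of $Y$ is also mapped to $d$, so it lies
in $D^\sharp$ and hence in $E^\sharp$. Therefore $d\in E$. Thus $\imp$ is preserved.

\medskip\noindent\emph{The case ${\otimes}\notin\mathcal C$.}
This case is due to Skvortsov \cite{Skvortsov}, and we include the short argument. We may
assume that $B$ is countable and atomic. Let $X$ be its set of atoms, and identify each
element of $B$ with the set of atoms below it. Put $Y_0=b$ and
\[
D^\sharp=\{Y\subseteq X\mid\text{every }a\in B\text{ with }a\subseteq Y\text{ lies in }D\}.
\]
For $a\in B$ we have $a\in D^\sharp$ iff $a\in D$. Clearly $\land$ is preserved, and so is
$\ibot$, because all singletons belong to $B$. For $\lor$, note that if $a,a'\subseteq Y$
with $a\notin D$ and $a'\notin E$, then $a+a'\subseteq Y$ lies in neither downset.

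If $Y\in(D\imp E)^\sharp$ and $Z\subseteq Y$ lies in $D^\sharp$, then every $a\subseteq Z$
lies in both $D$ and $D\imp E$, so $Z\in E^\sharp$. Conversely, if
$Y\in D^\sharp\imp E^\sharp$, then every $a\subseteq Y$ that lies in $D$ lies in $E$, so
$Y\in(D\imp E)^\sharp$.
\end{proof}

\section{Conclusion}

We have determined when the algebraic semantics of LTP captures the laws of actual teams.
Without the constant for the empty team it always does, and the valuation model alone
provides all countermodels. With that constant, LTP is the logic of teams of valuations
taken modulo an arbitrary ideal of negligible teams. If only the empty team may be
negligible, the logic becomes as complex as second-order logic. The difference appears in
the proof of Lemma~\ref{lem:full}. A team that meets a union meets one of its members, but
a team may have a non-negligible intersection with an infinite union and a negligible one
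with each member.

By Proposition~\ref{prop:instances}, these results also apply to first-order Dependence
Logic. Its propositional laws in $\ibot,\land,\otimes$ and $\imp$ are exactly those
derivable from $\EM$ in the calculus of LTP. Once the Boolean disjunction is added, no
effective calculus derives exactly the laws.

Some questions remain. Our derivations may pass through formulas outside the fragment
concerned, and calculi internal to the fragments would be of interest. We have not
determined whether the laws in $\ibot,\land,\otimes,\imp$ are decidable, nor whether
Corollary~\ref{cor:rules} holds without $\lor$. Finally, Theorem~\ref{thm:down} does not
cover the linear implication of Abramsky and V\"a\"an\"anen \cite{AV}.

\end{document}
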